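\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Geometric Infiniteness: A Short Proof]{A Short Proof of Two Characterizations of Geometrically Infinite Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Yang and W.~Yang proved that, for non-elementary proper actions on proper Gromov hyperbolic spaces, geometric infiniteness is equivalent both to the existence of escaping hyperbolic elements and to the uncountability of the non-conical limit set. We give a short proof of both equivalences. It rests on one elementary lemma about convergence groups, and it needs no translation lengths, quasi-geodesics or visibility theory.
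\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group acting properly by isometries on a proper geodesic Gromov hyperbolic space $X$, with limit set $\Lambda G\subset\partial X$. The action is \textit{geometrically finite} if it becomes cocompact on the weak convex hull of $\Lambda G$ once a suitable invariant family of horoballs is removed. Otherwise it is \textit{geometrically infinite}. Precise definitions are in Section~\ref{sec:prelim}.

Beardon and Maskit \cite{BM74} recognized geometric finiteness of a Kleinian group from its limit points: each must be conical or bounded parabolic. Bowditch \cite{Bow12} showed that the same criterion holds in the setting above. This paper gives a short proof of two further criteria, due to C.~Yang and W.~Yang \cite{YY26}.

Fix $o\in X$. A sequence of hyperbolic elements of $G$ is \textit{escaping} if the distance from their axes to the orbit $Go$ tends to infinity. The choice of $o$ and of the axes is immaterial.

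\begin{theorem}[{\cite[Theorem 1.1]{YY26}}]\label{thm:escaping}
A non-elementary proper action of $G$ on a proper Gromov hyperbolic space is geometrically infinite exactly when $G$ contains an escaping sequence of hyperbolic elements.
\end{theorem}

This goes back to Bonahon \cite{Bon86} for Kleinian groups, and to Kapovich and Liu \cite{KL19} in pinched negative curvature. The proof in \cite{YY26} treats long and short translation lengths separately and then constructs substitutes for horoballs.

\begin{theorem}[{\cite[Theorem 1.2]{YY26}}]\label{thm:uncountable}
A non-elementary proper action of $G$ on a proper Gromov hyperbolic space is geometrically infinite exactly when it has uncountably many non-conical limit points.
\end{theorem}

Here the earlier cases are due to Bishop \cite{Bis96} and to Kapovich and Liu \cite{KL19}. Following Bishop, \cite{YY26} deduces Theorem~\ref{thm:uncountable} from Theorem~\ref{thm:escaping} by joining pieces of escaping axes into quasi-geodesic rays.

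The work closest to ours is that of C.~Yang \cite{Yan26}, who extended both theorems to convergence groups using the \textit{orbit uniform metric} $\rho(x,y)=\sup_{g\in G}d(gx,gy)$. His argument has three parts. The first shows that a non-conical limit point with $\rho$-discrete orbit is bounded parabolic, and it relies on Gerasimov's visibility theory \cite{Ger09} of entourages, shadows, betweenness and horospheres. The second produces escaping elements by developing two notions of translation length and finiteness properties for them. The third obtains uncountability from the completeness of $\rho$.

We keep the metric $\rho$ and the short third part, and replace the first two parts by direct arguments. Both come from Lemma~\ref{lem:key}, which says that an element pulling two nearby points apart must shrink everything away from those points.
\begin{itemize}
\item In place of visibility theory, we choose a smallest member, under inclusion, of a finite family of neighborhoods (Proposition~\ref{prop:cusp}).
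\item In place of translation lengths, we observe that an orbit of a certain hyperbolic element $f$ runs from $f^-$ to $f^+$ in small steps and is always close to one of these two points (Proposition~\ref{prop:escaping}).
\end{itemize}
From the literature we use only basic facts about convergence groups and visual metrics, together with Bowditch's criterion, which \cite{YY26} uses in the same way.

\begin{remark}
Propositions~\ref{prop:cusp}, \ref{prop:escaping} and~\ref{prop:perfect} hold for every non-elementary convergence action on a compact metric space. They therefore also reprove \cite[Theorems 1.1 and 1.2]{Yan26}, where geometric finiteness is defined by the Beardon--Maskit condition and $\{f_n\}$ is called escaping if $\rho(f_n^-,f_n^+)\to0$. One only has to replace Lemma~\ref{lem:finite} by Tukia's theorem that a geometrically finite convergence group acts cocompactly on pairs of distinct limit points \cite[Theorem 1C]{Tuk98}.
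\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions, proves Lemma~\ref{lem:key}, and relates $\rho$ to the geometry of $X$. Section~\ref{sec:escaping} treats discrete and non-discrete orbits in turn and proves Theorem~\ref{thm:escaping}. Section~\ref{sec:uncountable} proves Theorem~\ref{thm:uncountable}.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{Tuk94, Bow99} for convergence groups, \cite{BH99} for hyperbolic spaces, and \cite{Bow12} for geometric finiteness.

\subsection{Convergence actions}
Let $G$ act by homeomorphisms on a compact metric space $(M,d)$. We write $B(x,r)$ for open balls.

\begin{definition}
A sequence $\{g_n\}$ of distinct elements is a \textit{convergence sequence} with \textit{attracting point} $b$ and \textit{repelling point} $a$ if, for all neighborhoods $U$ of $b$ and $V$ of $a$, we have $g_n(M\setminus V)\subset U$ for large $n$. The action is a \textit{convergence action} if every infinite subset of $G$ contains a convergence sequence.
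\end{definition}

Passing to $\{g_n^{-1}\}$ exchanges the roles of $a$ and $b$. The \textit{limit set} $\Lambda H$ of a subgroup $H$ is the set of attracting points of convergence sequences in $H$. From now on we assume that the action is a convergence action and is \textit{non-elementary}, meaning that $\Lambda G$ has at least three points. We use two standard facts \cite{Tuk94, Bow99}.
\begin{itemize}
\item The set $\Lambda G$ is closed, invariant and without isolated points, and every orbit in it is dense in it.
\item If $f$ has infinite order, then $\{f^j\}_{j\ge1}$ is a convergence sequence. Its attracting point $f^+$ and repelling point $f^-$ are fixed by $f$, and $f$ fixes no other point.
\end{itemize}
An element $f$ of infinite order is \textit{hyperbolic} if $f^+\ne f^-$.

\begin{definition}
A point $\xi$ is \textit{conical} if it is the repelling point of a convergence sequence $\{g_n\}$ such that $g_n\xi$ converges to a point other than the attracting point. The non-conical points of $\Lambda G$ form an invariant set, denoted $\Lambda^{nc}G$.

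A point $\xi$ is \textit{bounded parabolic} if its stabilizer $P$ is infinite, satisfies $\Lambda P=\{\xi\}$, and acts cocompactly on $\Lambda G\setminus\{\xi\}$.
\end{definition}

The next lemma is classical; compare \cite[Section 2]{Tuk94}.

\begin{lemma}\label{lem:hyperbolic}
Let $\{f_n\}$ be a convergence sequence with attracting point $b$ and repelling point $a\ne b$. Then $f_n$ is hyperbolic for large $n$, and $f_n^+\to b$, $f_n^-\to a$.
\end{lemma}

\begin{proof}
Take arbitrarily small disjoint closed neighborhoods $U$ of $b$ and $V$ of $a$ with $U\cup V\ne M$. For large $n$, the element $f=f_n$ maps $M\setminus V$ into $U$, and hence so do all its positive powers. These powers move every point outside $U\cup V$, so $f$ has infinite order. As $M\setminus V$ contains a point other than $f^-$, we get $f^+\in U$. Symmetrically, $f^-\in V$.
\end{proof}

Our main tool is a uniform version of the convergence property. It is a metric relative of \cite[Proposition P]{Ger09}.

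\begin{lemma}\label{lem:key}
For every $\varepsilon>0$ there is $s\in(0,\varepsilon)$ with the following property. If $g\in G$ and $x,y\in M$ satisfy $d(x,y)<s$ and $d(gx,gy)\ge\varepsilon$, then some set $V\subset M$ containing $x$ and $y$ satisfies
\[
\diam V<\varepsilon\qquad\text{and}\qquad \diam g(M\setminus V)<\varepsilon .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(g_n,x_n,y_n)$ with $d(x_n,y_n)\to0$. Each element of $G$ is uniformly continuous, so it occurs only finitely often among the $g_n$. Pass to a subsequence so that $\{g_n\}$ is a convergence sequence, with repelling point $a$, and $x_n,y_n$ have a common limit. This limit is $a$, for otherwise $g_nx_n$ and $g_ny_n$ would both tend to the attracting point. Then $V=B(a,\varepsilon/3)$ has the required properties for large $n$, a contradiction.
\end{proof}

\subsection{The orbit uniform metric}
Following \cite{Yan26}, put
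\[
\rho(x,y)=\sup_{g\in G}d(gx,gy).
\]
This is a $G$-invariant metric on $M$, and $\rho\ge d$. Topological terms refer to $d$ unless $\rho$ is mentioned. We call $A\subset M$ \textit{$\rho$-separated} if the $\rho$-distances between distinct points of $A$ have a positive lower bound.

\begin{lemma}\label{lem:nonconical}
Let $\xi$ be non-conical, and let $\{g_n\}$ be a convergence sequence with attracting point $b$ and repelling point $a$.
\begin{enumerate}
\item We have $g_n\xi\to b$.
\item If $\rho(g_n\xi,\xi)\to0$, then $a=b=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear if $\xi\ne a$. If $\xi=a$, a subsequence of $g_n\xi$ with a limit other than $b$ would make $\xi$ conical. For (2), invariance of $\rho$ shows that both $g_n\xi$ and $g_n^{-1}\xi$ tend to $\xi$. By (1), they tend to $b$ and $a$ respectively.
\end{proof}

\subsection{Geometric finiteness in hyperbolic spaces}\label{subsec:geometry}
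Let $G$ act properly on $X$ as in the Introduction, and denote the metric of $X$ by $d_X$. Then $G$ is countable, and its action on $M=\partial X$ is a convergence action. An \textit{axis} of a hyperbolic element $f$ is any geodesic line from $f^-$ to $f^+$.

We take $d$ to be a visual metric \cite[Chapter III.H.3]{BH99}. Thus there are constants $\kappa\ge1$ and $\lambda>0$ such that
\[
\kappa^{-1}e^{-\lambda d_X(o,\gamma)}\le d(x,y)\le\kappa e^{-\lambda d_X(o,\gamma)}
\]
for every geodesic line $\gamma$ with endpoints $x,y$. Applying this to all the lines $g\gamma$ and taking suprema gives
\begin{equation}\label{eq:dictionary}
\kappa^{-1}e^{-\lambda d_X(Go,\gamma)}\le \rho(x,y)\le\kappa e^{-\lambda d_X(Go,\gamma)} .
\end{equation}
In particular, a sequence $\{f_n\}$ of hyperbolic elements is escaping if and only if $\rho(f_n^-,f_n^+)\to0$.

\begin{definition}
Let $\mathrm{CH}(\Lambda G)$ be the union of the geodesic lines whose endpoints both lie in $\Lambda G$. The action on $X$ is \textit{geometrically finite} if $G$ acts cocompactly on the part of $\mathrm{CH}(\Lambda G)$ lying outside some invariant, sufficiently separated family of horoballs.
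\end{definition}

\begin{theorem}[{Bowditch \cite[Proposition 6.13]{Bow12}}]\label{thm:bowditch}
If every point of $\Lambda G$ is conical or bounded parabolic, then the action on $X$ is geometrically finite.
\end{theorem}

In the other direction we need only the following well-known observation.

\begin{lemma}\label{lem:finite}
If the action on $X$ is geometrically finite, then $\Lambda G$ is $\rho$-separated.
\end{lemma}

\begin{proof}
By cocompactness, the part of $\mathrm{CH}(\Lambda G)$ outside the horoballs lies within some distance $R$ of $Go$. Let $\gamma$ be a geodesic line with endpoints in $\Lambda G$. If the horoballs covered $\gamma$, a single one would contain it, since $\gamma$ is connected and the horoballs are separated. This is impossible, because a horoball accumulates at only one point of $\partial X$. Hence $d_X(Go,\gamma)\le R$, and \eqref{eq:dictionary} applies.
\end{proof}

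\section{Escaping Hyperbolic Elements}\label{sec:escaping}

In this section we show that a non-conical limit point is bounded parabolic if its orbit is $\rho$-separated, and gives rise to escaping elements if it is not. Until Subsection~\ref{subsec:proof1}, the action is any non-elementary convergence action on $(M,d)$.

\subsection{Separated orbits are cusps}
The following statement is due to Gerasimov \cite{Ger09} when all of $\Lambda G$ is $\rho$-separated, and to C.~Yang \cite[Corollary 1.4]{Yan26} for a single orbit. The minimal neighborhoods in our proof do the work of their horospheres, and the last step is as in \cite{Yan26}.

\begin{proposition}\label{prop:cusp}
Let $A\subset\Lambda^{nc}G$ be invariant and $\rho$-separated. Then $A$ consists of finitely many orbits, and all its points are bounded parabolic.
\end{proposition}

\begin{proof}
Choose $r>0$ such that $\rho(x,y)>3r$ for distinct $x,y\in A$. Write $B_x=B(x,r)$, and let
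\[
F=\{x\in A:\ \text{no } g\in G \text{ satisfies } g^{-1}B_{gx}\subsetneq B_x\}.
\]

\textit{Step 1: the set $F$ is finite.}
Let $s$ be given by Lemma~\ref{lem:key} for $\varepsilon=r$. As $M$ is compact, it suffices to rule out distinct $x,y\in F$ with $d(x,y)<s$. Given such points, choose $g$ with $d(gx,gy)>3r$, and let $V$ be the set supplied by the lemma. Then $V\subset B_x\cap B_y$. The set $g(M\setminus V)$ has diameter less than $r$, so it cannot meet both $B_{gx}$ and $B_{gy}$. Say it misses $B_{gx}$. Then
\[
g^{-1}B_{gx}\subset V\subset B_x .
\]
The first inclusion is strict, since $y\in V$ and $gy\notin B_{gx}$. This contradicts $x\in F$.

\smallskip
\textit{Step 2: for distinct $\xi,\eta\in A$, some $g\in G$ satisfies $g\xi\in F$ and $d(g\xi,g\eta)\ge r$.}
Consider the open neighborhoods $U_g=g^{-1}B_{g\xi}$ of $\xi$, and the set
\[
S=\{g\in G:\ d(g\xi,g\eta)\ge r\}=\{g\in G:\ \eta\notin U_g\}.
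\]
It is non-empty because $\rho(\xi,\eta)>r$. It is finite because, by Lemma~\ref{lem:nonconical}(1), $d(g_n\xi,g_n\eta)\to0$ along every convergence sequence. So we may choose $g\in S$ with $U_g$ minimal under inclusion. If $g\xi\notin F$, then $h^{-1}B_{hg\xi}\subsetneq B_{g\xi}$ for some $h\in G$. This says that $U_{hg}\subsetneq U_g$, which forces $hg\in S$ and contradicts minimality.

\smallskip
\textit{Step 3: conclusion.}
Fix $\xi\in A$, with stabilizer $P$. The orbit $G\xi$ is dense in $\Lambda G$, so it has more than one point, and it meets $F$ by Step~2. Hence $A$ consists of finitely many orbits. Write $F\cap G\xi=\{t_1\xi,\dots,t_m\xi\}$ with $t_i\in G$, and put
\[
K=\Lambda G\setminus (U_{t_1}\cap\dots\cap U_{t_m}).
\]
This is a compact subset of $\Lambda G\setminus\{\xi\}$. For $\eta\in G\xi\setminus\{\xi\}$, the element given by Step~2 has the form $t_ip$ with $p\in P$. Then $d(t_i\xi,t_ip\eta)\ge r$, so $p\eta\in K$. Thus $G\xi\setminus\{\xi\}\subset PK$.

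By density, any $\eta\in\Lambda G\setminus\{\xi\}$ is a limit of points $p_nk_n$ with $p_n\in P$ and $k_n\in K$. By Lemma~\ref{lem:nonconical}(2), every convergence sequence in $P$ has $\xi$ as its attracting and its repelling point, so it tends to $\xi$ uniformly on $K$. As $\eta\ne\xi$, the $p_n$ take only finitely many values, and therefore $\eta\in PK$. This proves $PK=\Lambda G\setminus\{\xi\}$. Since $\xi$ is not isolated in $\Lambda G$, this set is not compact. So $P$ is infinite, and $\Lambda P=\{\xi\}$ by what we just said about convergence sequences in $P$.
\end{proof}

\subsection{Non-separated orbits give escaping elements}
As in the proof of \cite[Proposition 3.2]{YY26}, we obtain hyperbolic elements as products of two elements that move $\xi$ very little. What is different is that we estimate $\rho(f^-,f^+)$ directly.

\begin{proposition}\label{prop:escaping}
Suppose that $\xi\in\Lambda^{nc}G$ and that $G\xi$ is not $\rho$-separated. Then for every $\varepsilon>0$ there is a hyperbolic element $f\in G$ with $\rho(f^-,f^+)\le5\varepsilon$.
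\end{proposition}

\begin{proof}
Since $\rho$ is invariant, there are $g_n\in G$ with $0<\rho(g_n\xi,\xi)\to0$. We may assume that they form a convergence sequence. By Lemma~\ref{lem:nonconical}(2), its attracting and repelling points are both $\xi$. Fix $h\in G$ such that $\eta=h\xi$ satisfies $0<\rho(\xi,\eta)<\varepsilon$. Put $\theta=d(\xi,\eta)/2<\varepsilon$, and let $s<\theta$ be given by Lemma~\ref{lem:key} applied to $\theta$.

The convergence sequence $\{hg_n\}$ has attracting point $\eta$ and repelling point $\xi$, and $\rho(hg_n\xi,\eta)\to0$. By Lemma~\ref{lem:hyperbolic}, for large $n$ the element $f=hg_n$ is hyperbolic and satisfies
\[
d(f^-,\xi)<s,\qquad d(f^+,\eta)<s,\qquad \rho(\xi,f\xi)<\varepsilon .
\]

We claim that, for every $g\in G$,
\begin{equation}\label{eq:near}
d(g\xi,gf^-)<2\varepsilon\qquad\text{or}\qquad d(g\xi,gf^+)<2\varepsilon .
\end{equation}
Indeed, if the first inequality fails, Lemma~\ref{lem:key} gives a set $V\ni\xi$ such that $V$ and $g(M\setminus V)$ have diameter less than $\theta$. The points $\eta$ and $f^+$ are at distance more than $\theta$ from $\xi$, so they lie outside $V$. Hence
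\[
d(g\xi,gf^+)\le d(g\xi,g\eta)+d(g\eta,gf^+)<\varepsilon+\theta<2\varepsilon .
\]

Now fix $g\in G$ and put $z_j=gf^j\xi$ for $j\in\mathbb Z$. Applying \eqref{eq:near} to $gf^j$ shows that each $z_j$ is within $2\varepsilon$ of $gf^-$ or of $gf^+$. By Lemma~\ref{lem:nonconical}(1), $z_j\to gf^{\pm}$ as $j\to\pm\infty$. So for some $j$, the point $z_j$ is within $2\varepsilon$ of $gf^-$ and $z_{j+1}$ is within $2\varepsilon$ of $gf^+$. Since $d(z_j,z_{j+1})\le\rho(\xi,f\xi)<\varepsilon$, we obtain $d(gf^-,gf^+)<5\varepsilon$. Taking the supremum over $g$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:escaping}}\label{subsec:proof1}
We return to the setting of Subsection~\ref{subsec:geometry}.

\smallskip
\textit{Necessity.} Let the action be geometrically infinite. By Theorem~\ref{thm:bowditch}, some $\xi\in\Lambda^{nc}G$ is not bounded parabolic. By Proposition~\ref{prop:cusp}, its orbit is not $\rho$-separated. Proposition~\ref{prop:escaping} then gives hyperbolic elements $f_n$ with $\rho(f_n^-,f_n^+)\to0$, and this sequence is escaping by \eqref{eq:dictionary}.

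\smallskip
\textit{Sufficiency.} If $\{f_n\}$ is escaping, then $f_n^-$ and $f_n^+$ are distinct limit points with $\rho(f_n^-,f_n^+)\to0$. By Lemma~\ref{lem:finite}, the action is geometrically infinite. \qed

\section{Uncountability of the Non-conical Limit Set}\label{sec:uncountable}

\subsection{The closure of a non-separated orbit}
The argument of this subsection is due to C.~Yang \cite[Section 4]{Yan26}. It applies to any non-elementary convergence action on $(M,d)$.

\begin{proposition}\label{prop:perfect}
Suppose that $\xi\in\Lambda G$ and that $G\xi$ is not $\rho$-separated. Then $\Lambda^{nc}G$ has the cardinality of the continuum.
\end{proposition}

\begin{proof}
The metric $\rho$ is complete. Indeed, a $\rho$-Cauchy sequence $\{x_n\}$ has a $d$-limit $x$. If $d(gx_n,gx_m)\le\varepsilon$ for all $g\in G$ and all $m,n\ge N$, then letting $m\to\infty$ gives $\rho(x_n,x)\le\varepsilon$ for $n\ge N$.

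Let $Z\subset\Lambda G$ be the $\rho$-closure of $G\xi$. By invariance of $\rho$, no point of $G\xi$ is $\rho$-isolated in $G\xi$. Thus $(Z,\rho)$ is a non-empty complete metric space without isolated points, so it contains a Cantor set.

It remains to see that $Z$ contains no conical point. If $x$ is conical, there are $g_n\in G$ and $b\ne c$ such that $g_nx\to c$ and $g_ny\to b$ for all $y\ne x$. Then $\rho(x,y)\ge d(b,c)$ for all $y\ne x$. So $x$ is $\rho$-isolated in $M$ and cannot lie in $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uncountable}}
If the action on $X$ is geometrically infinite, then Theorem~\ref{thm:bowditch} and Proposition~\ref{prop:cusp} again give a limit point whose orbit is not $\rho$-separated. By Proposition~\ref{prop:perfect}, $\Lambda^{nc}G$ is uncountable.

If the action is geometrically finite, then $\Lambda^{nc}G$ is $\rho$-separated by Lemma~\ref{lem:finite}. By Proposition~\ref{prop:cusp}, it consists of finitely many orbits of the countable group $G$, so it is countable. \qed

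\end{document}
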